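# A short proof of the Yukich–Zhang singularity theorem for first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yukich and Zhang proved that the time constant of planar Bernoulli first passage percolation, in the direction of the edge of the oriented percolation cone, is not three times differentiable in the parameter. We give a short proof, based on a second moment bound for crossing one box and a union bound. It also removes the logarithm from their estimate, and so shows that the time constant is not even twice differentiable.

## 1. Introduction

### The model

Let $\mathcal L=\{(x,t)\in\mathbb Z^2: x+t\text{ even}\}$, with edges joining $(x,t)$ to $(x\pm1,t+1)$. This is the square lattice, rotated and dilated. We call $t$ the *level* of $(x,t)$.

Fix $0<a<b<\infty$. Under $P_p$, each edge independently has weight $a$ (is *open*) with probability $p$, and otherwise has weight $b$ (is *closed*). Let $T(y,z)$ be the least weight of a path from $y$ to $z$, oriented or not. Points of $\mathbb R^2$ are rounded to a nearest vertex. For $v\in\mathbb R^2$, the time constant
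$$\mu_p(v)=\lim_{n\to\infty}T(0,nv)/n$$
exists almost surely and in $L^1$, and is deterministic [5]. By the usual coupling, it is nonincreasing in $p$.

An *open path* always means a path that moves **upward** along open edges. We write $y\to z$ if there is an open path from $y$ to $z$, and $y\to\infty$ if an infinite open path starts at $y$. Put $\theta(p)=P_p(0\to\infty)$ and $\vec p_c=\inf\{p:\theta(p)>0\}$.

Let $z_n=(r_n,n)$ be the rightmost vertex at level $n$ reached by an open path from the half-line $\{(x,0):x\le0\}$. In particular $z_0=0$. We use three classical facts from Durrett's survey [2, §§3 and 11], valid for $p>\vec p_c$.

* **(D1)** $r_n/n$ converges almost surely and in $L^1$ to a constant $\alpha(p)\in(0,1]$.
* **(D2)** For each fixed $p$, the probability $P_p(r_n<0)$ decays exponentially in $n$.
* **(D3)** $\alpha(p')-\alpha(p)\ge2(p'-p)$ for $p'>p$.

Fact (D3) is also quoted as a lemma in [9]. For completeness, its short proof is recalled in the appendix. Our only other tools are the Harris–FKG inequality, Doob's $L^2$ inequality and the strong law of large numbers.

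### Previous results

Fix $p_0\in(\vec p_c,1)$ and set
$$f(p)=\mu_p\big((\alpha(p_0),1)\big).$$
Yukich and Zhang [9, Theorem 1.1] proved that $f$ is not three times differentiable at $p_0$. They showed that $f=a$ on $[p_0,1]$, while for $p$ slightly below $p_0$,
$$f(p)\ge a+c\,\frac{(p_0-p)^2}{\log(1/(p_0-p))}.\tag{1}$$
Zhang [10] observed that the same proof applies to the directed model. I know of no other proof, and of no improvement of (1).

For fixed $p$, Durrett and Liggett [3] found the flat edge of the limit shape. Marchand [7] located its endpoints, showing that $\mu_p((x,1))>a$ for $x>\alpha(p)$. Auffinger and Damron [1] proved that the shape is differentiable at these endpoints. The recent work on differentiability of shape functions (see [4] and its references) likewise concerns the first derivative in the direction variable.

### What is new

**Theorem 1.** *Let $\vec p_c<q<p_0<1$. Then $f=a$ on $[p_0,1]$, and there is $c=c(q,a,b)>0$ such that*
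$$f(p)\ge a+c\,(p_0-p)^2\qquad\text{for all }p\in[q,p_0].$$
*Consequently $f$ is not twice differentiable at $p_0$. In particular, it is not three times differentiable there.*

We deduce this from a quantitative form of Marchand's inequality.

**Theorem 2.** *For $q\in(\vec p_c,1)$ there is $c'=c'(q,a,b)>0$ such that*
$$\mu_p\big((\alpha(p)+\delta,1)\big)\ge a+c'\delta^2\qquad\text{for all }p\in[q,1),\ \delta\in(0,1].$$

The proof in [9] starts from Kuczek's renewal structure [6] and derives a Gaussian-type moderate deviation bound for $r_n$. It then encodes a nearly optimal path by projections onto both axes, glues its open pieces together, and estimates the entropy of the encodings. It also uses Kuczek's central limit theorem.

We keep only the renewal structure, and we prove what we need of it in Section 2. The other steps are replaced by two observations.

1. An open path is unlikely to cross sideways a box parallel to $(\alpha(p),1)$ whose width is a large multiple of the square root of its height. This needs only second moments (Section 3).
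2. A path to $((\alpha(p)+\delta)n,n)$ of length at most $2n$ crosses order $\delta^2n$ such boxes. By a union bound, it pays extra in a fixed fraction of them (Section 4).

Block arguments of this kind are standard in first passage percolation; see [5], and [10] for a qualitative one outside the cone. The point here is to use slanted boxes on the diffusive scale, which is the natural scale of the right edge [6, 8]. The logarithm in (1) is the cost of recording the exact positions of the costly edges. We record only boxes, so it does not appear.

## 2. Break points

In Sections 2–4, fix $q\in(\vec p_c,1)$ and $p\in[q,1)$. Write $P,\alpha,\theta$ for $P_p,\alpha(p),\theta(p)$. Let $\bar P=P(\,\cdot\mid0\to\infty)$, with expectation $\bar E$.

We use planarity in the following form. If one upward path is weakly left of another at some level, and weakly right of it at a later level, then they share a vertex. This gives:

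> $(*)$ If an open path from $z_k$ reaches level $n$, then $z_k\to z_n$. Hence $z_n$ is the rightmost vertex at level $n$ reached from $z_k$.

Indeed, an open path from the half-line to $z_n$ is weakly left of the given path at level $k$, and weakly right of it at level $n$.

Following Kuczek [6], call $n$ a *break time* if $z_n\to\infty$. Under $\bar P$, list the break times as $0=\sigma_0<\sigma_1<\cdots$, and put $\tau_i=\sigma_i-\sigma_{i-1}$. The next lemma is essentially Kuczek's. We include a proof, which also gives the uniformity in $p$ that we need.

**Lemma 3.** *Under $\bar P$, all the $\sigma_i$ are finite and the vectors $z_{\sigma_i}-z_{\sigma_{i-1}}$ are i.i.d. Moreover $\bar E\tau_1^2\le m$, where $m\in[1,\infty)$ depends only on $q$.*

*Proof.* **Renewal.** By $(*)$, the event $\{0\to\infty,\ \sigma_1=n,\ z_n=z\}$ is the intersection of $\{z\to\infty\}$ with
$$\{z_n=z,\ \ 0\to z,\ \ z_k\not\to z\text{ for }0<k<n\}.$$
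The latter event depends only on edges below level $n$. So, given $\sigma_1=n$ and $z_n=z$, the configuration above level $n$, seen from $z$, again has law $\bar P$. By $(*)$, its right edge and break times are the translates of the subsequent original ones. Thus the increments are i.i.d., with the process stopping if some $\tau_i$ is infinite.

**Moments.** Let $\zeta\le\infty$ be the first level not reached by an open path from $0$. Put $\theta_n=P(\zeta>n)$, so that $\theta_n\downarrow\theta$, and put $g_k=\bar P(\tau_1>k)$. By $(*)$ and independence,
$$\bar P(n\text{ is a break time})=P(\zeta>n,\ z_n\to\infty)/\theta=\theta_n.$$
Decomposing according to the last break time in $[0,n]$ gives
$$\sum_{k=0}^n\theta_{n-k}\,g_k=1.\tag{2}$$
Hence $\sum_kg_k\le1/\theta$, and in particular $\tau_1<\infty$ almost surely. Dominated convergence in (2) then gives $\theta\sum_kg_k=1$. Subtracting this from (2),
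$$\theta\sum_{k>n}g_k=\sum_{k=0}^n(\theta_{n-k}-\theta)\,g_k .$$
Summing over $n\ge0$ yields $\theta\sum_kkg_k=\chi/\theta$, where $\chi=\sum_{n\ge0}(\theta_n-\theta)=\sum_{n\ge1}nP(\zeta=n)$. Therefore
$$\bar E\tau_1^2=\sum_{k\ge0}(2k+1)g_k=\frac1\theta+\frac{2\chi}{\theta^2}.$$

**Uniformity.** Since $\theta\ge\theta(q)>0$, it remains to bound $\chi$, which we do as in [2, §12]. If $\zeta=n$, take an open path from $0$ to some $(x,n-1)$. An open path from the half-line to $z_n$ cannot meet it, so $r_n<x$. If $x\le0$, this gives $r_n<0$, and the case $x\ge0$ is the mirror image. Thus
$$P(\zeta=n)\le2P_p(r_n<0)\le2P_q(r_n<0).$$
By (D2), $\chi$ is bounded in terms of $q$ alone. ∎

## 3. Crossing one box

Define the slanted coordinate
$$u(x,t)=x-\alpha t .$$
It changes by at most $2$ along any edge. A *box* of width $W$ and integer height $H\ge1$ is a set
$$\{(x,t)\in\mathcal L:\ h<u(x,t)<h+W,\ \ s\le t\le s+H\},\qquad h\in\mathbb R,\ s\in\mathbb Z.$$
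It is *crossed* if it contains an open path that starts in $\{u\le h+2\}$ and ends in $\{u\ge h+W-2\}$.

**Lemma 4.** *A box of width $W\ge12$ and height $H$ is crossed with probability at most $768\,mH/W^2$.*

*Proof.* After a lattice translation, we may assume that $s=0$ and $|h+W/2|\le1$. A crossing then starts in $\{u\le-W/4\}$ and ends in $\{u\ge W/4\}$.

By Lemma 3, $Y_i=u(z_{\sigma_i})$ is a random walk under $\bar P$. Its steps satisfy $|Y_i-Y_{i-1}|\le2\tau_i$, since $z_{\sigma_{i-1}}\to z_{\sigma_i}$. They have mean zero, because $Y_i/i=(Y_i/\sigma_i)(\sigma_i/i)\to0$ by (D1) and the strong law. Put
$$M=\max_{0\le i\le H}\big(|Y_i|+2\tau_{i+1}\big).$$
By Doob's inequality,
$$\bar EM^2\le8\,\bar EY_H^2+8\sum_{i=1}^{H+1}\bar E\tau_i^2\le32mH+8m(H+1)\le48mH .$$

Let $\pi$ be an open path from $0$ through all the $z_{\sigma_i}$. Given a level $t\in[0,H]$, choose $i\le H$ with $\sigma_i\le t<\sigma_{i+1}$. Both $z_t$ and the vertex of $\pi$ at level $t$ are reached from $z_{\sigma_i}$ in fewer than $\tau_{i+1}$ steps. So both lie in $\{|u|\le M\}$.

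Suppose that $M<W/4$. A crossing would start to the left of $\pi$ and end, at some level $t$, strictly to the right of both $\pi$ and $z_t$. It would therefore meet $\pi$, and its endpoint would be reached from $0$. This contradicts the definition of $z_t$.

Finally, being crossed and $\{0\to\infty\}$ are increasing events. As in [9], we pass from $P$ to $\bar P$ by Harris–FKG:
$$P(\text{crossed})\le\bar P(\text{crossed})\le\bar P(M\ge W/4)\le\frac{16\cdot48\,mH}{W^2}.\qquad∎$$

## 4. Proof of Theorem 2

Set
$$\kappa=\min(2a,\,b-a),\qquad L=\lceil5\cdot10^6\,m/\delta^2\rceil,\qquad W=\delta L/3 .$$
Then $W\ge12$. By Lemma 4, each of the boxes
$$B(i,j)=\{(i-1)W<u<iW,\ \ jL\le t\le(j+3)L\},\qquad i,j\in\mathbb Z,$$
is crossed with probability at most $768\cdot27\,m/(\delta^2L)<1/200$.

Let $N\ge1$ and $n=NL$. Let $y_n$ be the leftmost vertex at level $n$ with $u(y_n)\ge\delta n=3NW$. We claim that
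$$P\big(T(0,y_n)\le an+\kappa N\big)\le(192/200)^N.\tag{3}$$

**A cheap path crosses $N$ boxes.** Let $\gamma$ be a path from $0$ to $y_n$ of weight at most $an+\kappa N$. Suppose it has $d$ downward steps and $e$ steps along closed edges. Then it has $n+2d$ steps, and its weight is $an+2ad+(b-a)e$. Hence $d+e\le N$, and $\gamma$ has at most $n+2N\le2NL$ steps.

For $1\le i\le3N$, consider the first visit of $\gamma$ to $\{u\ge iW\}$ and the last earlier visit to $\{u\le(i-1)W\}$. Let $\gamma_i$ be the part of $\gamma$ strictly between these visits. It lies in the strip $\{(i-1)W<u<iW\}$, starts in $\{u\le(i-1)W+2\}$, and ends in $\{u\ge iW-2\}$. The pieces $\gamma_1,\dots,\gamma_{3N}$ are disjoint and occur in this order along $\gamma$.

At most $N$ pieces contain a downward or closed step, and at most $N$ have more than $2L$ steps. So there are indices $i_1<\dots<i_N$ such that each $\gamma_{i_k}$ is an open path with at most $2L$ steps.

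Let $t_k$ be the starting level of $\gamma_{i_k}$, let $j_k=\lfloor t_k/L\rfloor$, and set $t_0=j_0=0$. Then $\gamma_{i_k}$ crosses $B(i_k,j_k)$. Since $\gamma$ has at most $2NL$ steps,
$$\sum_{k=1}^N|j_k-j_{k-1}|\le N+\frac1L\sum_{k=1}^N|t_k-t_{k-1}|\le3N .\tag{4}$$

**The union bound.** There are at most $2^{3N}=8^N$ choices of $(i_k)$. Counting by increments, the number of sequences $(j_k)$ satisfying (4) is at most
$$\sum_{w\in\mathbb Z^N}2^{\,3N-|w_1|-\dots-|w_N|}=8^N3^N=24^N .$$
For each fixed choice, the $N$ boxes lie in disjoint strips, so they are crossed independently. All of them are crossed with probability at most $200^{-N}$. Since $8\cdot24=192$, this proves (3).

The vertex $y_n$ is within distance $2$ of $n(\alpha+\delta,1)$. Letting $N\to\infty$ in (3) therefore gives
$$\mu_p\big((\alpha+\delta,1)\big)\ge a+\frac\kappa L\ge a+\frac{\kappa}{10^7m}\,\delta^2 .\qquad∎$$

## 5. Proof of Theorem 1

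Every path from $0$ to level $n$ has at least $n$ edges, so $f\ge a$.

Under $P_{p_0}$, the event $\{0\to\infty\}$ has positive probability, and on it $T(0,z_n)=an$ for all $n$, by $(*)$. By (D1), the graph distance from $z_n$ to the vertex nearest $(\alpha(p_0)n,n)$ is almost surely $o(n)$. The weights are bounded and the time constant is deterministic, so $f(p_0)=a$. By monotonicity, $f=a$ on $[p_0,1]$.

For $p\in[q,p_0)$, put $\delta=\alpha(p_0)-\alpha(p)$. By (D1) and (D3), $2(p_0-p)\le\delta\le1$. Theorem 2 gives
$$f(p)=\mu_p\big((\alpha(p)+\delta,1)\big)\ge a+4c'(p_0-p)^2 .\tag{5}$$

Suppose that $f''(p_0)$ existed. Since $f$ is constant to the right of $p_0$, we would have $f'(p_0)=f''(p_0)=0$. Taylor's formula would then give $f(p)=a+o((p-p_0)^2)$, contradicting (5). ∎

**Remarks.**

1. The same conclusions hold if paths are confined to the half-plane $t\ge0$. Confinement can only increase $T$, and the paths used to show $f(p_0)\le a$ can be taken in that half-plane.
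2. Fix $p\in(\vec p_c,1)$. The argument above, with symmetry and convexity of $\mu_p$, gives $\mu_p((x,1))=a$ for $|x|\le\alpha(p)$. So Theorem 2 also shows that $x\mapsto\mu_p((x,1))$ is not twice differentiable at $x=\alpha(p)$. This gives information on the shape at the end of its flat edge, a problem raised in [9, Remark 3].

## Appendix: Durrett's proof of (D3)

This argument is from [2, §3]. Fix $n$, and let each row of edges have its own parameter, either $p$ or $p'$. For a set $S$ of vertices at level $k\le n$, bounded on the right, let $R(S)$ be the largest abscissa at level $n$ reached by an open path from $S$, with $\max\emptyset=-\infty$. Distinct vertices start disjoint parallel paths, each open with probability at least $p^n$. So $R(S)$ is almost surely finite if $S$ is infinite, and integrable if $S$ is a half-line.

Let $z$ be a vertex at level $k$, and let $S_z$ be the half-line of vertices strictly to its left. For infinite $S\subset S_z$,
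$$R(S\cup\{z\})-R(S)=\big(R(\{z\})-R(S)\big)^+\ge\big(R(\{z\})-R(S_z)\big)^+=R(S_z\cup\{z\})-R(S_z).$$
The right side has mean $2$, because $S_z\cup\{z\}=S_z+(2,0)$.

Now raise the parameter of the row between levels $k-1$ and $k$ from $p$ to $p'$, using the monotone coupling. With probability $p'-p$, the edge from $z_{k-1}$ to $z=z_{k-1}+(1,1)$ changes from closed to open. In that case the set reached at level $k$ gains the vertex $z$, which is strictly to the right of all its previous elements. The higher rows are independent of this, so the mean of $r_n$ increases by at least $2(p'-p)$.

Doing this for $k=1,\dots,n$ gives $E_{p'}r_n-E_pr_n\ge2(p'-p)n$. Now (D3) follows from (D1). ∎
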